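\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\dr}{\mathbf{F}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Symp}{\mathbf{Sp}}
\newcommand{\hb}{\mathrm{H}_\mathrm{b}}
\newcommand{\hh}{\mathrm{H}}
\newcommand{\eu}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Alt}{Alt}
\begin{document}
\title{Bounded Euler classes and the Witt ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
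\begin{abstract}
For every infinite field $K$ and even $n$, we determine the antisymmetric bounded cohomology of the abstract group $\SL_n(K)$ in degree~$n$, together with its norm. Up to the factor $2^{-n}$, it is the dual Banach space of the real Witt ring of~$K$. This gives an optimal Milnor--Wood inequality over all ordered fields, and the uniqueness of the bounded Euler class with no regularity assumption. We also show that the Euler class of flat symplectic bundles of rank four has norm~$1/24$.
\end{abstract}
\maketitle

\section{Introduction}

Following Gromov~\cite{Gromov}, one measures a real cohomology class of a group by the infimum of the sup-norms of its cocycles. For a characteristic class of flat bundles, this number bounds the ratio of the characteristic number to the simplicial volume of the base. The first instance is Milnor's inequality for plane bundles~\cite{Milnor}. In every even rank $n$, Bucher and Monod~\cite{BM} proved that the Euler class has norm $2^{-n}$, so that the upper bound of Sullivan--Smillie and Ivanov--Turaev~\cite{IT} cannot be improved. They also proved that the Euler class spans the antisymmetric part of the \emph{continuous} bounded cohomology in degree~$n$.

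The structure group of a flat bundle, however, is an abstract group, and its entries may lie in a field with many orderings. Each ordering, Archimedean or not, has an Euler class. This raises two questions.

\medskip
\textbf{(i)} \emph{Which bounded characteristic classes of degree $n$ change sign with the orientation?}

\smallskip
\textbf{(ii)} \emph{What are their norms?}
\medskip

We answer both over every infinite field $K$. View an ordering as its sign character $\sigma\colon K^*\to\{\pm1\}$, and let $\Ord(K)$ be the set of orderings. For $a\in K^*$, let $\langle a\rangle$ be the function $\sigma\mapsto\sigma(a)$ on $\Ord(K)$. Let $\W(K)$ be the real span of these functions. By Pfister's local-global principle~\cite[Ch.~VIII]{Lam}, it is the Witt ring of $K$ tensored with~$\RR$. We give it the norm
$$\|\varphi\|_{\W}=\inf\Big\{\sum_i|c_i| : \varphi=\sum_i c_i\langle a_i\rangle\Big\}.$$
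Its dual $\W(K)'$ consists of the linear forms $f$ for which $\|f\|=\sup_a|f\langle a\rangle|$ is finite.

The group $\GL_n(K)$ acts by conjugation on the homology and the bounded cohomology of $\SL_n(K)$. A class is \textbf{symmetric} or \textbf{antisymmetric} if matrices of determinant $-1$ multiply it by $1$ or by $-1$, respectively.

\begin{thmintro}\label{thm:main}
Let $K$ be an infinite field and let $n\geq2$ be even. There is a linear isomorphism $f\mapsto\eu_f$ from $\W(K)'$ onto the space of antisymmetric classes in $\hb^n(\SL_n(K),\RR)$, and
$$\|\eu_f\|=2^{-n}\|f\|.$$
This space injects into ordinary cohomology. The symmetric classes of degree $n$, and all bounded classes of lower degree, are fixed by $\GL_n(K)$.
\end{thmintro}

Evaluation at an ordering $\sigma$ gives a class $\eu_\sigma$. For $K=\RR$ it is the bounded Euler class, and Theorem~\ref{thm:main} says that every antisymmetric bounded class of degree $n$ of the \emph{discrete} group $\SL_n(\RR)$ is a multiple of it. For a number field, weak approximation shows that we obtain the $\ell^1$-space on the real places. If $K$ cannot be ordered, we obtain zero.

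A class $z\in\hh_n(\SL_n(K),\RR)$ has an \textbf{Euler function} $e_z\colon\sigma\mapsto\langle\eu_\sigma,z\rangle$. In particular, so does a flat $\SL_n(K)$-bundle over a closed oriented $n$-manifold.

\begin{thmintro}\label{thm:MW}
The Euler functions of classes in $\hh_n(\SL_n(K),\RR)$ are exactly the elements of $\W(K)$. The $\ell^1$-semi-norm of any class $z$ satisfies
$$\|z\|_1\ \geq\ 2^n\,\|e_z\|_{\W},$$
with equality if $z$ is antisymmetric. In particular, $\|M\|\geq2^n\|e_\xi\|_{\W}$ for every flat $\SL_n(K)$-bundle $\xi$ over a closed oriented $n$-manifold~$M$.
\end{thmintro}

This can be much stronger than the inequalities for the individual orderings. For $K=\RR((t_1))\cdots((t_k))$, the orderings form the cube $\{\pm1\}^k$ and the functions $\langle a\rangle$ are its characters up to sign. Thus $\|\varphi\|_{\W}$ is the sum of the absolute values of the Fourier coefficients of~$\varphi$. When $k$ is even, this sum reaches $2^{k/2}$ for suitable functions with values~$\pm1$.

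\medskip

One can also change the group instead of the field. In the next statement, cohomology is continuous. Let $h\in\hh^2(\SO_0(2,m),\RR)$ be the Euler class associated with the factor $\SO(2)$ of a maximal compact subgroup. It is a multiple of the K\"ahler class.

\begin{thmintro}\label{thm:Sp}
For all $m\geq3$ we have $\|h\cup h\|=1/12$. The Euler class of $\Symp_4(\RR)$ has norm $1/24$.
\end{thmintro}

Thus a parallel symplectic form lowers the constant in rank four from $1/16$ to $1/24$. Products of two surfaces attain the new bound, by Bucher's computation of their simplicial volume~\cite{Bucher}. Our lower bound comes from that same computation.

\medskip

In ordinary cohomology, the link between Euler classes and quadratic forms is due to Nekov\'a\v{r}~\cite{Nekovar} for $n=2$ and to Barge--Morel~\cite{BaMo}; see also Hutchinson--Tao~\cite{HT}. Dymara and Januszkiewicz~\cite{DJ1,DJ2} studied Euler classes over ordered fields and a Milnor inequality for the Witt class of $\SL_2(K)$. What we add is the classification of the bounded classes and their exact norm.

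The proof of Theorem~\ref{thm:main} has three steps. First we reduce to a functional equation on $K^*/K^{*n}$. Here we adapt to abstract groups the vanishing mechanism of~\cite{MonodMRL}, using ultrafilters as in~\cite{MN}. Next we solve the equation by Ramsey theory, which supplies points of $K$ that behave like points near infinity. Finally, the lower bound on the norm uses the configuration of flags found in~\cite{BM}. We do not need to extend the cocycle to degenerate configurations.

These results fall short of the main problems that motivate the subject. They do not settle Chern's conjecture on affine manifolds, and they give no new exact simplicial volume of a locally symmetric space. Nor do we compute the $\GL_n(K)$-invariant classes.

\section{General notation}\label{sec:notation}

Until Section~\ref{sec:Sp}, the field $K$ is infinite, $n\geq2$ is even and all groups are discrete. Set $A=K^*/K^{*n}$; this abelian group is locally finite. The determinant maps $\PGL_n(K)$ onto $A$, with kernel $\PSL_n(K)$.

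Let $B<A$ be a finite subgroup and $\psi$ a \emph{non-trivial} character of $B$. Write $G<\PGL_n(K)$ for the pre-image of $B$, and $\CC_\psi$ for the $G$-module defined by $\psi\circ\det$. Central extensions do not change bounded cohomology or its semi-norm. Together with transfer, this identifies $\hb^\bullet(G,\CC_\psi)$ isometrically with a $B$-eigenspace in $\hb^\bullet(\SL_n(K),\CC)$. As $\psi$ varies we obtain the eigenspaces of all non-trivial characters. The same holds with real coefficients when $B=\{\pm1\}$, and this case gives the antisymmetric classes.

We use the following standard facts; see~\cite{Monod} and~\cite[Ch.~4]{Frigerio}.
\begin{enumerate}
\item For $H<G$, one has $\hb^\bullet(G,\ell^\infty(G/H,\CC_\psi))\cong\hb^\bullet(H,\CC_\psi)$. This vanishes in all degrees if an amenable normal subgroup of $H$ acts non-trivially on~$\CC_\psi$.
\item If all stabilisers of a $G$-set $S$ are amenable, then $\ell^\infty(S,\CC_\psi)$ has no bounded cohomology in positive degrees. Moreover, the complex $\ell^\infty(S^{\bullet+1},\CC_\psi)^G$ computes $\hb^\bullet(G,\CC_\psi)$ isometrically.
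\item Let $0\to\CC_\psi\to C^0\to C^1\to\cdots$ be an exact complex of Banach $G$-modules. The connecting maps assign a class in $\hb^q(G,\CC_\psi)$ to each invariant cocycle in $C^q$, compatibly with morphisms of such complexes. If the $C^q$ have no bounded cohomology in positive degrees, this gives an isomorphism from the cohomology of $(C^\bullet)^G$.
\end{enumerate}
In~(3), we choose signs so that a cocycle of the bar-resolution is assigned its own class.

A tuple in $\pr(K^n)$ is \textbf{generic} if every sub-tuple of length at most $n$ is linearly independent. Let $X_q$ be the set of generic $(q+1)$-tuples. Let $e_1,\ldots,e_n$ be the standard basis and $e_0$ its sum. Every $x\in X_n$ equals $g(e_0,\ldots,e_n)$ for a unique $g\in\PGL_n(K)$, and we put $\delta(x)=\det g\in A$. In terms of any representing vectors,
\begin{equation}\label{eq:delta}
\delta(v_0,\ldots,v_n)=(-1)^{n/2}\prod_{i=0}^n\det(v_0,\ldots,\widehat{v_i},\ldots,v_n).
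\end{equation}
Indeed, the right hand side is $1$ on the standard tuple. It is homogeneous of degree $n$ in each vector, and a matrix $g$ multiplies it by $(\det g)^{n+1}$.

\section{Generic cocycles on the projective space}

Since $K$ is infinite, there is an ultrafilter on $\pr(K^n)$ containing the complement of every hyperplane. All limits below are taken along it. The complex
\begin{equation}\label{eq:res}
0\longrightarrow\CC_\psi\longrightarrow\ell^\infty(X_0,\CC_\psi)\longrightarrow\ell^\infty(X_1,\CC_\psi)\longrightarrow\cdots
\end{equation}
is exact, because $c\mapsto\lim_x c(x,\,\cdot\,)$ is a contracting homotopy.

\begin{prop}\label{prop:reduction}
The space $\hb^q(G,\CC_\psi)$ vanishes for $q<n$. Each class of degree $n$ comes from a unique cocycle $c\in\ell^\infty(X_n,\CC_\psi)^G$, and its semi-norm is at most $\|c\|_\infty$.
\end{prop}

\begin{proof}
Let $1\leq k\leq n$. Then $G$ is transitive on $X_{k-1}$; let $H$ be the stabiliser of $(e_1,\ldots,e_k)$. Consider the matrices which fix $e_2,\ldots,e_k$, act trivially on $K^n/(Ke_1+\cdots+Ke_k)$, and multiply $e_1$ by a scalar whose class lies in~$B$. They define a soluble normal subgroup of $H$ which acts non-trivially on $\CC_\psi$. By fact~(1), the module $C^q=\ell^\infty(X_q,\CC_\psi)$ has no bounded cohomology in any degree, including zero, when $q<n$.

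Let $Z^q\subseteq C^q$ be the module of cocycles. The exact sequences $0\to Z^q\to C^q\to Z^{q+1}\to0$ now give $\hb^q(G,\CC_\psi)\cong(Z^q)^G$ for $q\leq n$. This space is zero for $q<n$.

For the estimate, put
$$Tc(g_0,\ldots,g_q)=\lim_{x_0}\cdots\lim_{x_q}\,c(g_0x_0,\ldots,g_qx_q).$$
This is an equivariant chain map of norm at most one from~\eqref{eq:res} to the bar-resolution, and it extends the identity of~$\CC_\psi$.
\end{proof}

The elements of $\ell^\infty(X_n,\CC_\psi)^G$ are the functions $f\circ\delta$, where $f\colon A\to\CC$ is bounded and
\begin{equation}\label{eq:equiv}
f(ba)=\psi(b)f(a)\qquad(b\in B,\ a\in A).
\end{equation}

\begin{prop}\label{prop:equation}
The function $f\circ\delta$ is a cocycle if and only if
\begin{equation}\label{eq:cocycle}
\sum_{j=0}^{n+1}(-1)^jf\big(\lambda\,(-1)^jP'(z_j)\big)=0
\end{equation}
for all $\lambda\in A$ and all distinct $z_0,\ldots,z_{n+1}\in K$, where $P(t)=\prod_j(t-z_j)$.
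\end{prop}

\begin{proof}
We recall why a generic $(n+2)$-tuple lies on a rational normal curve. We may take it to be $(e_0,\ldots,e_n,x)$, where the coordinates $x_i$ are distinct and non-zero. The curve with homogeneous coordinates $1/(t+x_i^{-1})$ passes through $e_0$ at $t=\infty$, through $e_i$ at $t=-x_i^{-1}$ and through $x$ at $t=0$. A change of parameter makes these $n+2$ values finite. Hence the elements of $X_{n+1}$ are the tuples $(g\nu(z_0),\ldots,g\nu(z_{n+1}))$, where $g\in\PGL_n(K)$, the $z_j$ are distinct and $\nu(z)=(1,z,\ldots,z^{n-1})$.

Let $V=\prod_{i<k}(z_k-z_i)$ and let $V_j$ be the same product with $z_j$ omitted. Then $V=(-1)^{n+1-j}P'(z_j)V_j$. By~\eqref{eq:delta} and Vandermonde's formula, the value of $\delta$ on the $j$th face is $(-1)^{n/2}\det(g)V_j^{n-1}$. In $A$, this equals $\lambda(-1)^jP'(z_j)$ for $\lambda=-(-1)^{n/2}\det(g)V^{-1}$. As $g$ varies, $\lambda$ takes every value in~$A$.
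\end{proof}

\section{Characters and orderings}

We first solve~\eqref{eq:cocycle} for characters of $A$, which we regard as characters of~$K^*$.

\begin{prop}\label{prop:char}
A non-trivial character $\chi$ of $A$ satisfies~\eqref{eq:cocycle} if and only if it is an ordering.
\end{prop}

In an ordered field, a large element lies on the same side of all points of a given finite set. An arbitrary character admits a substitute for such elements.

\begin{lem}\label{lem:HJ}
Let $\chi$ be a character of $A$ and let $Z\subseteq K$ be finite and non-empty. There are infinitely many $w\in K\setminus Z$ for which $\chi(w-z)$ does not depend on $z\in Z$.
\end{lem}

\begin{proof}
A \emph{line} in $Z^N$ is specified by a non-empty set $I\subseteq\{1,\ldots,N\}$ and by entries $x_i\in Z$ for $i\notin I$. It consists of the words obtained by putting one and the same $z\in Z$ in all the places of~$I$. By the Hales--Jewett theorem~\cite{HJ}, there is $N$ such that every colouring of $Z^N$ with $n$ colours has a monochromatic line.

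Let $F\supseteq Z$ be a finite set; we find a suitable $w$ outside $F$. Choose $u_0,\ldots,u_N\in K$ so that, for every line,
$$d=\sum_{i\in I}u_i\neq0\qquad\text{and}\qquad w=\frac1d\Big(u_0-\sum_{i\notin I}x_iu_i\Big)\notin F.$$
This only requires avoiding finitely many hyperplanes in $K^{N+1}$. On such a line, the quantity $u_0-\sum_{i=1}^Nx_iu_i$ takes the non-zero values $d(w-z)$ for $z\in Z$. Every word lies on a line, so we can colour the words by applying $\chi$ to this quantity. At most $n$ colours occur. A monochromatic line provides the desired~$w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:char}]
If $\chi(-1)=-1$, then~\eqref{eq:cocycle} reads
\begin{equation}\label{eq:odd}
\sum_{j=0}^{n+1}\chi(P'(z_j))=0.
\end{equation}
An ordering satisfies this, because $P'$ has alternating signs at the $n+2$ ordered roots of~$P$.

Conversely, let $\chi\neq1$ satisfy~\eqref{eq:cocycle}. Let $Z\subseteq K$ be a finite set with at least three elements. By Lemma~\ref{lem:HJ}, the pigeonhole principle and Ramsey's theorem, there are distinct $w_1,\ldots,w_{n-1}\notin Z$ and roots of unity $a,c$ such that
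$$\chi(w_k-z)=a\quad(z\in Z,\ 1\leq k<n),\qquad\chi(w_l-w_k)=c\quad(k<l).$$
(For $n=2$, take $c=1$.) Given distinct $z_0,z_1,z_2\in Z$, put $Q(t)=\prod_{j=0}^2(t-z_j)$ and consider the tuple $(z_0,z_1,z_2,w_1,\ldots,w_{n-1})$. Its polynomial $P$ satisfies
\begin{align*}
\chi(P'(z_j))&=(\chi(-1)a)^{n-1}\chi(Q'(z_j))&&(j=0,1,2),\\
\chi(P'(w_k))&=a^3c^{n-2}\chi(-1)^{n-1-k}&&(1\leq k<n).
\end{align*}

Suppose that $\chi(-1)=1$. Compare~\eqref{eq:cocycle} for this tuple and for the tuple with $z_0,z_1$ exchanged. We find $\chi(P'(z_0))=\chi(P'(z_1))$, and hence $\chi(z_0-z_2)=\chi(z_1-z_2)$. The three distinct points were arbitrary, so $\chi$ is trivial, a contradiction.

Thus $\chi(-1)=-1$. Since $n-1$ is odd, the terms of~\eqref{eq:odd} coming from the $w_k$ add up to $a^3c^{n-2}$. Therefore
\begin{equation}\label{eq:three}
\sum_{j=0}^2\chi(Q'(z_j))=a^{4-n}c^{n-2}.
\end{equation}
The right hand side is the same for all triples in $Z$. Any two triples lie in a common finite set, so the left hand side is a non-zero constant on all triples of distinct points of $K$. Multiplying a triple by $d\in K^*$ multiplies this constant by $\chi(d)^2$. Hence $\chi^2=1$. The exponents in~\eqref{eq:three} are even, so the constant is~$1$.

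For the triple $(0,1,x)$, equation~\eqref{eq:three} now becomes
$$(1-\chi(x))(1-\chi(1-x))=0.$$
Let $u,v\in\ker\chi$. Then $u+v\neq0$ because $\chi(-1)=-1$. Taking $x=u/(u+v)$ gives $\chi(u+v)=1$. Thus $\ker\chi$ is an additively closed subgroup of index two which does not contain $-1$. In other words, it is the positive cone of an ordering.
\end{proof}

Local finiteness of $A$ allows us to pass from characters to all functions.

\begin{cor}\label{cor:solutions}
Let $O\subseteq\Ord(K)$ be the set of orderings which restrict to $\psi$ on $B$. A function $f\colon A\to\CC$ satisfies~\eqref{eq:equiv} and~\eqref{eq:cocycle} if and only if
$$\sum_ic_if(a_i)=0\quad\text{whenever}\quad\sum_ic_i\langle a_i\rangle\ \text{ vanishes on }O.$$
\end{cor}

\begin{proof}
Extend $f$ linearly to the group algebra $\CC[A]$. The two conditions say that $f$ vanishes on the ideal $J$ generated by the elements
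$$[b]-\psi(b)[1]\qquad\text{and}\qquad\sum_j(-1)^j\big[(-1)^jP'(z_j)\big].$$
Since $A$ is locally finite, the Fourier transform identifies $\CC[A]$ with the algebra of locally constant functions on the compact dual group. By Proposition~\ref{prop:char}, the common zero set of $J$ is~$O$.

It remains to see that $J$ contains every locally constant function $\varphi$ vanishing on $O$. The set where $\varphi\neq0$ is compact. Hence there are $r_1,\ldots,r_k\in J$ such that $r=\sum|r_i|^2\in J$ has no zero on this set. Then $\varphi$ is the product of $r$ with a locally constant function.
\end{proof}

Suppose that $-1$ is non-trivial in $A$, and take $B=\{\pm1\}$ with real coefficients. Then $O=\Ord(K)$, so the bounded real solutions are exactly the functions $a\mapsto f\langle a\rangle$ with $f\in\W(K)'$. We define $\eu_f$ as the class of the cocycle
\begin{equation}\label{eq:Ef}
x\longmapsto2^{-n}f\langle\delta(x)\rangle\qquad(x\in X_n).
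\end{equation}
By Propositions~\ref{prop:reduction} and~\ref{prop:equation}, the map $f\mapsto\eu_f$ is an isomorphism onto the antisymmetric classes, and $\|\eu_f\|\leq2^{-n}\|f\|$. If $-1$ is trivial in $A$, then $K$ has no ordering and both spaces are zero.

\begin{cor}\label{cor:invariant}
The group $\GL_n(K)$ fixes every class in $\hb^q(\SL_n(K),\RR)$ for $q<n$, and every symmetric class for $q=n$.
\end{cor}

\begin{proof}
The action factors through $A$. Given $a\in A$, let $B$ be generated by $a$ and $-1$, and decompose the class into $B$-eigenvectors over $\CC$. For $q<n$, the components with non-trivial character vanish by Proposition~\ref{prop:reduction}. A symmetric class of degree $n$ involves only characters with $\psi(-1)=1$. No ordering extends such a character, so the non-trivial components vanish by Corollary~\ref{cor:solutions}.
\end{proof}

\section{Flags and the semi-norm}\label{sec:flags}

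We keep $B=\{\pm1\}$, of order two, and real coefficients. Let $\dr$ be the set of complete flags in $K^n$. Let $Y_q\subseteq\dr^{q+1}$ consist of the tuples whose one-dimensional members form a generic tuple. The complex $\ell^\infty(Y_\bullet,\RR_\psi)$ is a resolution: use the homotopy of~\eqref{eq:res}, after choosing a flag above each projective point. There are morphisms of resolutions
\begin{equation}\label{eq:zigzag}
\ell^\infty(X_\bullet,\RR_\psi)\longrightarrow\ell^\infty(Y_\bullet,\RR_\psi)\longleftarrow\ell^\infty(\dr^{\bullet+1},\RR_\psi).
\end{equation}
Stabilisers of flags are soluble. Hence the last two complexes compute bounded cohomology, and the last one does so isometrically.

The next lemma is due to Bucher and Monod~\cite[\S5]{BM}. We include a proof to show that the field plays no role. Take indices modulo $n+1$, and let $F_i$ be the flag whose $k$-dimensional member is spanned by $e_i,\ldots,e_{i+k-1}$.

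\begin{lem}\label{lem:flags}
For each $i$, some matrix $g_i$ of determinant $-1$ fixes all $F_j$ with $j\neq i$.
\end{lem}

\begin{proof}
Let $g_i$ fix $e_{i+1},\ldots,e_{i+n-1}$ and negate $e_{i-1}$. It preserves every subspace containing $e_{i-1}$. Consider a cyclic interval starting at $j\neq i$. If it omits $i-1$, then it also omits $i$, so its span is fixed pointwise.
\end{proof}

\begin{prop}\label{prop:norm}
For all $f\in\W(K)'$ we have $\|\eu_f\|=2^{-n}\|f\|$.
\end{prop}

\begin{proof}
Only the lower bound remains. Let $c$ be any equivariant bounded cocycle on $\dr^{n+1}$ representing $\eu_f$. By~\eqref{eq:zigzag}, its restriction to $Y_n$ differs from~\eqref{eq:Ef} by $db$, for some equivariant $b$ on $Y_{n-1}$.

Given $a\in K^*$, choose $g\in\GL_n(K)$ of determinant $a$. The tuple $(gF_0,\ldots,gF_n)$ lies in $Y_n$. Its $i$th face is fixed by $gg_ig^{-1}$, which acts by $-1$ on $\RR_\psi$. Thus $b$ vanishes on every face, and
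$$c(gF_0,\ldots,gF_n)=2^{-n}f\langle a\rangle.$$
Take the supremum over $a$ and then the infimum over~$c$.
\end{proof}

\section{Euler numbers}

We first identify the classes $\eu_\sigma$. For $K=\RR$, it is shown in~\cite[\S\S4,\,8]{BM} that the product of the signs of the $n+1$ minors extends from $Y_n$ to an equivariant cocycle on $\dr^{n+1}$, and that this cocycle represents $(-1)^{n/2}2^n$ times the bounded Euler class. By~\eqref{eq:delta} and~\eqref{eq:zigzag}, our class for the ordering of $\RR$ is therefore the bounded Euler class. Moreover, the resolution~\eqref{eq:res} restricts to that of any infinite subfield. Hence, for every ordering $\sigma$ of any field, $\eu_\sigma$ restricts to the usual Euler class on $\SL_n(\QQ)$.

\begin{lem}\label{lem:pairing}
The map $z\mapsto e_z$ sends $\hh_n(\SL_n(K),\RR)$ onto $\W(K)$, and $\langle\eu_f,z\rangle=f(e_z)$ for all $f\in\W(K)'$.
\end{lem}

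\begin{proof}
We may assume that $K$ has an ordering. The augmented complex $\RR[X_\bullet]$ of finite chains is exact, since any finite cycle can be coned off from a generic point. Thus the homological bar-resolution admits an $\SL_n(K)$-equivariant chain map to it. A cycle representing $z$ is sent to the class of a finite chain $\sum c_ix_i$ with $x_i\in X_n$. By naturality,
$$\langle\eu_f,z\rangle=2^{-n}\sum_ic_if\langle\delta(x_i)\rangle$$
for all $f$. Evaluation at orderings gives $e_z=2^{-n}\sum c_i\langle\delta(x_i)\rangle\in\W(K)$, and the formula follows. We also see that conjugating $z$ by $g\in\GL_n(K)$ multiplies $e_z$ by $\langle\det g\rangle$.

For surjectivity, it now suffices to find a class whose Euler function is a non-zero constant. There are cocompact lattices of $\SL_2(\RR)$ contained in $\SL_2(\QQ)$~\cite{Takeuchi}. A torsion-free one defines a flat plane bundle over a surface of genus $g\geq2$, with Euler number $\pm(g-1)$. The product of $n/2$ copies has holonomy in $\SL_n(\QQ)$ and non-zero Euler number.
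\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The isomorphism was obtained after Corollary~\ref{cor:solutions}, and the norm is given by Proposition~\ref{prop:norm}. If $\eu_f$ vanishes in ordinary cohomology, then $f=0$ by Lemma~\ref{lem:pairing}. The last assertion is Corollary~\ref{cor:invariant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MW}]
The first assertion is Lemma~\ref{lem:pairing}. By duality~\cite{Gromov}, $\|z\|_1$ is the supremum of $\langle\alpha,z\rangle$ over the bounded classes $\alpha$ of semi-norm at most one. By Theorem~\ref{thm:main} and the Hahn--Banach theorem, the supremum over the antisymmetric ones is
$$\sup\{f(e_z):\|f\|\leq2^n\}=2^n\|e_z\|_{\W}.$$
If $z$ is antisymmetric, replacing $\alpha$ by its antisymmetric part preserves the pairing and does not increase the semi-norm. The two suprema then agree. The statement on manifolds follows because classifying maps do not increase the $\ell^1$-semi-norm.
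\end{proof}

\section{Symplectic bundles of rank four}\label{sec:Sp}

We now work with continuous cohomology. The upper bound in Theorem~\ref{thm:Sp} rests on two elementary lemmas. For a skew-symmetric $4\times4$ matrix, write $\Pf(a)=a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23}$.

\begin{lem}\label{lem:Pf}
Let $b$ be an alternating $2$-cocycle on $\{x_0,\ldots,x_4\}$ and put $a_{ij}=b(x_0,x_i,x_j)$. Then $\Alt(b\cup b)(x_0,\ldots,x_4)=\frac13\Pf(a)$.
\end{lem}

\begin{proof}
View the $x_i$ as the vertices of an affine simplex in $\RR^4$. By the cocycle relation, there is an alternating bilinear form $\omega$ with $b(x_k,x_i,x_j)=\omega(x_i-x_k,x_j-x_k)$ for all $i,j,k$. The alternation is the signed average of
$$b(x_{\pi(0)},x_{\pi(1)},x_{\pi(2)})\,b(x_{\pi(2)},x_{\pi(3)},x_{\pi(4)})$$
over the $120$ permutations $\pi$. The $24$ terms with $\pi(2)=k$ add up to eight times the Pfaffian of $\omega$ in the basis of edges issuing from $x_k$, ordered positively. These five bases differ by matrices of determinant one. The total is therefore $40\Pf(a)$.
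\end{proof}

\begin{lem}\label{lem:poset}
Given a partial order on four points, let $a_{ij}$ be $1$ if $x_i<x_j$, be $-1$ if $x_j<x_i$, and be $0$ otherwise. Then $|\Pf(a)|\leq1$.
\end{lem}

\begin{proof}
Renumber the points along a linear extension, so that $a_{ij}\in\{0,1\}$ for $i<j$. Then $-1\leq\Pf(a)\leq2$. The value $2$ would require $a_{12}=a_{23}=a_{34}=1$. In that case the order is total and $\Pf(a)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sp}]
The symmetric space of $\SO_0(2,m)$ is the tube domain over the future cone $\Omega$ of $m$-dimensional Minkowski space. We use the following properties of its Maslov index $\beta$, due to Clerc and {\O}rsted~\cite{CO1,CO2}. It is an invariant alternating cocycle on pairwise transverse triples in the Shilov boundary. It represents the multiple of the K\"ahler class whose restriction to a maximal bidisc is the sum of the two orientation classes. With one point placed at infinity, $\beta(\infty,x,y)$ is $\pm2$ if $y-x\in\pm\Omega$, and is $0$ if $y-x$ is spacelike.

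The bidisc corresponds to the covering $\SL_2(\RR)\times\SL_2(\RR)\to\SO_0(2,2)$. Let $\eu_1,\eu_2$ be the Euler classes of the two factors. Each is a quarter of the corresponding orientation class. With suitable orientations, $h$ pulls back to $\eu_1+\eu_2$. Thus $b=\beta/2$ represents~$2h$.

The relation $y-x\in\Omega$ is a strict partial order. By Lemmas~\ref{lem:Pf} and~\ref{lem:poset}, we have $|\Alt(b\cup b)|\leq1/3$ on pairwise transverse quintuples, and hence almost everywhere. The Poisson transform gives a continuous cocycle on the group with the same bound. Therefore $\|h\cup h\|\leq1/12$.

On the other hand, $h\cup h$ pulls back to $2\,\eu_1\cup\eu_2$, since $\hh^4(\SL_2(\RR),\RR)=0$. Bucher~\cite{Bucher} proved that the product of the two orientation classes has norm $2/3$, that is, $\|\eu_1\cup\eu_2\|=1/24$. Pull-back does not increase norms, so $\|h\cup h\|\geq1/12$.

Finally, $\Symp_4(\RR)$ is a double cover of $\SO_0(2,3)$, so the two groups have isometric cohomology. In degree four it is one-dimensional, like that of the compact dual, the complex quadric threefold. The Euler class of $\Symp_4(\RR)$ restricts to $\eu_1\cup\eu_2$ on $\SL_2(\RR)\times\SL_2(\RR)$. It therefore equals $\frac12\,h\cup h$, and its norm is~$1/24$.
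\end{proof}

\end{document}
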